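# Folded hyperkähler metrics with the same invariant polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hitchin conjectured that a folded hyperkähler metric on a disc bundle in $T^*\Sigma$ is determined by its invariant polynomials. We show that this fails on every compact Riemann surface of genus at least 2: the Hitchin map for $SL(\infty,\mathbb R)$ has arbitrarily large fibres, even within the component of the standard metric.

## Introduction

Let $\Sigma$ be a compact Riemann surface of genus at least 2, and $\Omega=dw\wedge dz$ the holomorphic symplectic form of $T^*\Sigma$. A Kähler form $\omega$ on a domain $D\subset T^*\Sigma$ defines, together with $\Omega$, a hyperkähler metric when
$$\omega^2=\mathrm{vol},\qquad \mathrm{vol}:=\tfrac12\,\Omega\wedge\bar\Omega. \tag{1}$$

Hitchin [Hit15] showed that the Higgs bundle equations for $SL(\infty,\mathbb R)$ lead to solutions of (1) which are *folded* along $\partial D$ (Definition 3), where $D$ is a *disc bundle*: the projection $\partial D\to\Sigma$ is a submersion and the fibres $D_z$ are Jordan domains. The hyperbolic metric of $\Sigma$ gives a standard solution on a bundle of round discs. We write $\mathcal H$ for the path component of this solution in the space of folded solutions on disc bundles. It is the Hitchin component for $SL(\infty,\mathbb R)$. The traces of the powers of the Higgs field become the holomorphic differentials
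$$p_n=\Big(\int_{D_z}w^n\,\omega\Big)dz^n\in H^0(\Sigma,K_\Sigma^n),\qquad n\ge 0. \tag{2}$$

For $SL(n,\mathbb R)$, the invariant polynomials are global coordinates on the Hitchin component [Hit92]. In the introduction of [Hit15], Hitchin conjectured that the $p_n$ likewise determine the folded metric. Two results support this:

- the standard solution is the only one invariant under rotation of the fibres [Hit15];
- near the standard solution, in a topology of high regularity, the solutions are parametrized by their invariant polynomials. This is Biquard's theorem [Biq15], on which the proposal of [Hit20] for an infinite-dimensional Teichmüller space rests.

We disprove the conjecture.

**Theorem 1.** *Let $\Sigma$ be any compact Riemann surface of genus at least 2, and let $k\ge1$. There exist $2^k$ elements of $\mathcal H$, carried by pairwise distinct domains of $T^*\Sigma$, whose invariant polynomials $p_n$ coincide for all $n\ge0$. They can be chosen with $p_1=0$, and with boundaries arbitrarily close to the standard one in Hausdorff distance.*

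The solutions are obtained by modifying the standard fold at a small scale, along $k$ circles lying over a closed geodesic. Along each circle we insert one of two local models. Their fibres have the shape of a hook, turned to the left or to the right, and the invariant polynomials do not detect the choice.

The gluing requires solving (1) with a moving boundary. Biquard raised this free boundary Monge–Ampère problem in the introduction of [Biq15], and solved its linearization. We prove a uniform perturbation result, Theorem 12, which includes the case of small deformations.

**Theorem 2.** *Let $(D,\omega)$ be a folded solution of (1) in a holomorphic symplectic surface, with $\bar D$ compact. Let $(D',\omega')$ be a folded Kähler form in a deformation of this surface. If all the data are sufficiently $C^\infty$-close, then $(D',\omega')$ can be corrected into a folded solution by moving $\partial D'$ and changing the Kähler potential.*

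Theorem 1 has an ancestor in plane potential theory. Sakai [Sak78] found two Jordan domains whose area measures have the same complex moments, whereas Novikov [Nov38] had proved uniqueness among domains star-shaped about a given point. We borrow from Sakai the principle that the union of the two domains should enclose a region of the plane. In (2), however, the measure is itself unknown, and very few domains carry a solution, so one cannot cut and paste. Some fibres of our examples are not convex, which leaves the following open.

**Question.** Do the invariant polynomials determine the elements of $\mathcal H$ with convex fibres?

Section 1 fixes the definitions. Sections 2 and 3 construct folded solutions from the thin obstacle problem in $\mathbb R^3$. The underlying linearization is the Gibbons–Hawking ansatz, in the Legendre transform form of [HKLR87]. It is familiar for the $SU(\infty)$ Nahm equations [War90, Don10, Har11]. Section 4 produces the two hooks. The perturbation theorem is stated in Section 5 and applied in Section 6 to prove Theorem 1. Its proof is deferred to Section 7.

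## 1. Folded forms and their models

We use $dd^c=2i\partial\bar\partial$. If $\Omega=dw\wedge dz$ and $\omega=dd^cK$, then (1) reads
$$K_{z\bar z}K_{w\bar w}-|K_{z\bar w}|^2=\tfrac1{16}. \tag{3}$$

**Definition 3.** Let $D$ be a smoothly bounded domain in a holomorphic symplectic surface. A Kähler form $\omega$ on $D$ is *folded* if $\omega=dd^cy^{3/2}$ near $\partial D$, where $y$ is a smooth defining function, positive in $D$, with $dy\wedge d^cy\wedge dd^cy>0$ on $\partial D$. A *folded solution* is a folded form satisfying (1).

The topology is that of $C^\infty$ convergence of $y$ up to the boundary and of $\omega$ on compact subsets. Near the boundary,
$$\omega^2=\tfrac94\big(dy\wedge d^cy\wedge dd^cy+y\,(dd^cy)^2\big), \tag{4}$$
which is smooth on $\bar D$.

Let $M$ be the double of $\bar D$, with $\pm\sqrt y$ as a smooth coordinate. Then $\omega=\frac32d(\sqrt y\,d^cy)$ extends to a smooth odd form on $M$. It pulls back to zero on the fold $\partial D$, where $d^cy$ is a contact form. So for a folded solution, $(\omega,\operatorname{Re}\Omega,\operatorname{Im}\Omega)$ is a folded hyperkähler structure on $M$ in the sense of [Hit15, Biq15].

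Write $s=\operatorname{Re}z$, and identify the universal cover of $\Sigma$ with the strip $|s|<\pi/2$, with metric $|dz|/\cos s$. The standard solution lives on $D_{\rm st}=\{|w|\cos s<2\}$. Off the zero section it is $dd^cu_{\rm st}$, where
$$u_{\rm st}=2(\operatorname{artanh}\beta-\beta),\qquad \beta^2=1-\tfrac14|w|^2\cos^2s .$$
We extend $u_{\rm st}$ by zero. The function $y_{\rm st}=u_{\rm st}^{2/3}$ continues analytically from $D_{\rm st}$ across the boundary.

The flat (Heisenberg) model is the solution
$$K_0=y_0^{3/2}=\tfrac23(s^2-\operatorname{Re}w)^{3/2}$$
of (3) on $\{\operatorname{Re}w<s^2\}$. It has degree 3 for the dilations $(z,w)\mapsto(Rz,R^2w)$, and $\rho=(s^4+|w|^2)^{1/4}$ has degree 1. Taylor expansion gives
$$y_{\rm st}(z,2+w)=y_0(z,w)+\text{terms of degree}\ge4. \tag{5}$$

A *potential* of a folded form on a disc bundle is a function $U$ on the complement of the zero section of $T^*\Sigma$ such that:

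- $dd^cU=\omega$ in $D$, and $dd^cU=0$ outside $\bar D$;
- $U-y_+^{3/2}$ is smooth near $\partial D$;
- $U+2\log|w|$ is smooth near the zero section.

On each fibre, $\omega$ extended by zero is then $dd^cU+4\pi\delta_0$. By Green's formula, *the $p_n$ depend only on the restriction of $U$ to a neighbourhood of infinity*. If $U=O(|w|^{-2})$, then $p_0=4\pi$ and $p_1=0$.

## 2. The thin obstacle problem

Write $X=(w,x)\in\mathbb C\times\mathbb R$ and $\langle X\rangle=(1+|X|^2)^{1/2}$, and identify $\mathbb C$ with the plane $x=0$. Define $\zeta=a+ib$ by $\zeta^2=\operatorname{Re}w+ix$, $b\ge0$, and put
$$W_0=-\tfrac23\operatorname{Im}\zeta^3 .$$
This function is even in $x$ and superharmonic. It vanishes on the half-plane $\{x=0,\ \operatorname{Re}w\ge0\}$, is harmonic elsewhere, and is positive on the rest of the plane. Moreover
$$-\partial_xW_0=a,\qquad -\frac{\partial W_0}{\partial\operatorname{Re}w}=b\ge\frac{|x|}{2|X|^{1/2}}. \tag{6}$$

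An *obstacle* will be a continuous function $\psi=O(|w|^{-2})$ on $\mathbb C$, harmonic for $|w|>3$. Let $B$ be the least superharmonic function on $\mathbb R^3$ with $B\ge\psi$ on the plane and $\liminf_\infty(B-W_0)\ge0$. By classical potential theory, $B$ is continuous, even in $x$, and harmonic outside the contact set
$$\Lambda=\{w\in\mathbb C:\ B(w,0)=\psi(w)\}.$$
For $\psi=0$ we get $W_0$. Since $\langle X\rangle^{-1}$ is superharmonic, minimality gives
$$|\psi-\psi'|\le c\langle w\rangle^{-1}\ \Longrightarrow\ |B-B'|\le c\langle X\rangle^{-1}. \tag{7}$$

Where $\psi$ is harmonic, $W(w,x)=B(w,x)-\psi(w)$ solves the thin obstacle problem with zero obstacle. That is, $W$ is even, superharmonic, nonnegative on the plane, and harmonic off its zero set in the plane. We use the following facts about such functions.

**(S1)** $W$ is $C^{1,1/2}$ up to the plane from each side, with interior estimates [AC04].

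**(S2)** At a point $q\in\partial\Lambda$ there are two possibilities as $r\to0$. Either $r^{-3/2}W(q+rX)$ converges to a positive multiple of a rotation of $W_0$, and $q$ is called *regular*. Or $r^{-2}W(q+rX)$ stays bounded, and all its limits are even harmonic quadratic forms, possibly zero [ACS08, GP09].

**(S3)** Near a regular point, $\Lambda$ is one side of a smooth curve of regular points [ACS08, DS16, KPS15]. The estimates are uniform: if solutions $W_n$ converge uniformly to $W$, then near a regular point of $W$ their free boundaries are regular and converge in $C^\infty$.

We also need an elementary estimate.

**Lemma 4.** *Let $g\ge0$ be subharmonic in a ball of radius $r$ centred on the plane, with $g\le c|x|^{-j}$ for some $j\ge1$. Then $g\le C_j\,c\,r^{-j}$ in the ball of radius $r/2$.*

*Proof.* Nonnegative subharmonic functions satisfy an $L^p$ mean value inequality for every $p>0$. Take $p=1/(2j)$. ∎

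On $\Lambda$ put $v=-\partial_xB(\cdot,0^+)\ge0$.

**Definition 5.** An obstacle is *admissible* if it is harmonic near $\Lambda$, every point of $\partial\Lambda$ is regular, and $v$ has no critical point in the interior of $\Lambda$. An *admissible path* is a path of admissible obstacles, continuous for the norm $\sup\langle w\rangle^2|\psi|$, each harmonic within a fixed distance of its contact set.

For an admissible obstacle, $v>0$ in the interior of $\Lambda$, and $v=0$ on $\partial\Lambda$.

## 3. The metric associated with an obstacle

**Proposition 6.** *Let $\psi$ be admissible, and put*
$$K(z,w)=\max_{x\in\mathbb R}\big(B(w,x)+sx\big),\qquad D=\mathbb C^2\setminus\{w\in\Lambda,\ |s|\le v(w)\}.$$
*Then $dd^cK$ is a folded solution on $D$, with $y=(K-\psi)^{2/3}$. Outside $D$ one has $K=\psi$. The boundary $\partial D$ is transverse to the lines $z=\mathrm{const}$.*

*Proof.* We first describe $W=B-\psi$ near the edge $\partial\Lambda$, using square root coordinates in the spirit of [KPS15]. Let $\ell$ be arclength along $\partial\Lambda$, and $\sigma$ the signed distance to it in the plane, positive in $\Lambda$. Now define $\zeta=a+ib$ by $\zeta^2=\sigma+ix$, $b\ge0$.

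Odd reflection in $b$ extends $W$ to a harmonic function on the double cover branched along the edge. In the coordinates $(a,b,\ell)$,
$$4|\zeta|^2\Delta=\partial_a^2+\partial_b^2+(2aT)^2+(2bT)^2+\text{a smooth vector field},$$
where $T$ is a nonvanishing multiple of $\partial_\ell$. This operator is hypoelliptic [Hör67], and the curve $\zeta=0$ is removable for bounded solutions. Hence $W$ and its Cartesian derivatives, which are bounded by (S1), are smooth in $(a,b,\ell)$. The parities and (S2) give
$$W=-\tfrac23c\operatorname{Im}\zeta^3+O(|\zeta|^5),\qquad -B_x=ca+O(|\zeta|^3),\qquad c=c(\ell)>0. \tag{8}$$

Next we show that $V=-B_{xx}$ is positive off $\Lambda$. Since $B-W_0$ is bounded, we have $-B_x\ge-C/x$ and $V\ge-C/x^2$ for $x>0$. The boundary values of $-B_x$ are nonnegative, so its negative part extends evenly to a subharmonic function. Lemma 4 on large balls shows that $-B_x\ge0$ for $x>0$.

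As $B_x=0$ on $\mathbb C\setminus\Lambda$, it follows that $V\ge0$ there. In the interior of $\Lambda$ we have $V=0$. Near the edge, (8) gives $V=cb/(2|\zeta|^2)+O(|\zeta|)$. The same argument therefore yields $V\ge0$. Thus $V>0$ off $\Lambda$, and by Hopf's lemma $V_x(\cdot,0^+)>0$ in the interior of $\Lambda$.

So $B$ is strictly concave in $x$. Its slope takes all real values, except for a jump from $v(w)$ to $-v(w)$ at $x=0$ when $w\in\Lambda$. Outside $D$ the maximum is attained at $x=0$, and $K=\psi$. In $D$ it is attained at the point of $\mathbb R^3\setminus\Lambda$ where $s=-B_x$. There $K$ is smooth, and
$$K_s=x,\qquad K_{ss}=\frac1V,\qquad K_{s\bar w}=\frac{B_{x\bar w}}V,\qquad K_{w\bar w}=\frac V4+\frac{|B_{x\bar w}|^2}V .$$
This gives positivity of $dd^cK$, and (3).

It remains to examine $K-\psi=W+sx$ at the boundary. Over the interior of $\Lambda$, say for $x>0$, the function $W$ continues analytically as an odd function of $x$, and
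$$s=v+\tfrac12V_xx^2+\cdots,\qquad W+sx=\tfrac13V_xx^3+\cdots .$$
Thus $(x^2,w,\operatorname{Im}z)$ are coordinates on $\bar D$, and $y$ is $x^2$ times a smooth positive function. The boundary $s=v(w)$ is transverse to $z=\mathrm{const}$ because $dv\neq0$.

Near the edge, $s$ is even in $b$ and $\sigma=a^2-b^2$. By (8), $(a,b^2,\ell,\operatorname{Im}z)$ are coordinates on $\bar D$, and the boundary $b^2=0$ is transverse to $z=\mathrm{const}$. The function $W+sx$ is odd in $b$. Its differential $x\,ds+d_wW$ is bounded on $D$, so its term linear in $b$ vanishes. It is therefore $b^3$ times a smooth function on $\bar D$, whose value over the edge is $2c/3$ by (8).

So $y$ is a smooth defining function everywhere. The positivity required in Definition 3 follows from (3) and (4). ∎

For $\psi=0$ we recover $K_0$. To compare the two at infinity, fix a smooth function $\chi_0$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty]$. Put $\chi=\chi_0(|w|/s^2)$.

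**Lemma 7.** *Along an admissible path, the solution $(D,dd^cK)$ varies continuously on bounded sets. For large $\rho$, the function $y=(K-\chi\psi)^{2/3}$ is smooth on $\bar D$. For large $R$, it has an extension to $\{R/2\le\rho\le3R\}$, defining $D$ there, such that*
$$R^{-2}y(Rz,R^2w)=y_0+O(R^{-13/4}) \tag{9}$$
*in every $C^k$ norm on $\{\frac12\le\rho\le3\}$, uniformly along the path.*

*Proof.* Suppose solutions of the thin obstacle problem converge uniformly, and the limit has only regular free boundary points and $v>0$ inside $\Lambda$. By (S3) the edges converge smoothly. Hypoelliptic estimates then give smooth convergence of all the functions in the preceding proof, hence of $y$. With (7), this proves the first assertion.

The same reasoning applies to $R^{-3}B(R^2X)\to W_0$, away from $X=0$. On $\frac14\le\rho\le4$, the maximizing points stay in a compact subset of $\mathbb R^3\setminus0$. Also $\chi=1$ near the boundary, and the rescaled $\chi\psi$ is $O(R^{-7})$ with all derivatives. Hence $y_R=R^{-2}y(Rz,R^2w)$ converges smoothly to $y_0$, up to the boundary.

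For the rate, (7) gives $|B-W_0|\le C\langle X\rangle^{-1}$. Extending $y_R$ by zero, we obtain $|y_R^{3/2}-(y_0)_+^{3/2}|\le CR^{-5}$, and so $|y_R-(y_0)_+|\le CR^{-10/3}$. Both functions vanish transversally, so $|y_R-y_0|\le CR^{-10/3}$ on the rescaled $\bar D$. Interpolation with the bounds on higher derivatives gives any exponent below $10/3$ in each $C^k$. Finally, apply a linear extension operator to $y_R-y_0$. It can be chosen continuously along the path. ∎

## 4. The hook

**Proposition 8.** *There is an admissible path from $0$ to an obstacle $\psi_+$ with the following properties.*

1. *$\psi_+(\bar w)=\psi_+(w)$ for $|w|>3$.*
2. *There is a point $w_*\notin\Lambda$ such that $\bar w_*$ is interior to $\Lambda$.*

The two models used in the gluing come from $\psi_+$ and its mirror image $\psi_-(w)=\psi_+(\bar w)$. They agree near infinity and have different contact sets. This section proves the proposition.

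### 4.1. The obstacles

Let $t>0$ be small. It will be fixed at the end, and the constants $c,C$ do not depend on it. On the circle $p(\theta)=-1+2e^{i\theta}$, $|\theta|\le\pi$, consider the density
$$m_+(\theta)=\max(|\sin\theta|,\sin t)-\sin\theta+t^4\,\mathbf 1_{[-t,t]}(\theta).$$
It vanishes on $(t,\pi-t]$, and its odd part is $-\sin\theta$. The last term keeps it positive up to the tip $\theta=t$.

Join $m_+$ to zero through the densities
$$m=\tau'\big(m_++\tau t^4\mathbf 1_{[-\pi,-t)}\big)\mathbf 1_{[-\pi,\theta_1]\cup[\pi/2,\pi]} .$$
Start from $(\tau,\theta_1,\tau')=(0,t,1)$. First increase $\tau$ to $1$, which removes the upward jump at $-t$. Then decrease $\theta_1$ to $-\pi/2$. Finally decrease $\tau'$ to $0$.

Let $A=p([-\pi/2,\theta_1])$. On $(-\pi/2,\theta_1]$ we have
$$m\ge t^4,\qquad dm\le-\cos\theta\,d\theta+t^4\delta_{-t}, \tag{10}$$
and the Dirac term is needed only in the first stage of the path.

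Let $\mu$ be the measure $p_*(m\,d\theta)$ minus a smooth density supported in $|w+1|\le\frac12$. For this density take the linear combination of a fixed radial bump and its first derivatives that makes the mass and first moments of $\mu$ vanish. Put
$$\psi(w)=t\int\log|w-w'|\,d\mu(w').$$
This is a continuous path of obstacles, with $|\psi|\le Ct\langle w\rangle^{-2}$. For $n\ge2$,
$$\int(w+1)^nd\mu=2^n\int e^{in\theta}m\,d\theta .$$
These moments are real when $m=m_+$. So the corresponding obstacle $\psi_+$ has property 1.

The even harmonic extension of $\psi$ to the two half-spaces, and its normal derivative, are
$$P(X)=t\int\log\big(|x|+|X-w'|\big)\,d\mu(w'),\qquad f(w)=\partial_xP(w,0^+)=t\int\frac{d\mu(w')}{|w-w'|}.$$
The function $E=B-P-W_0$ is harmonic for $x>0$. By (7),
$$|B-W_0|+|P|+|E|\le Ct\langle X\rangle^{-1},\qquad |\nabla E|\le Ct\langle X\rangle^{-1}|x|^{-1}. \tag{11}$$

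### 4.2. The contact set

**Lemma 9.** *For small $t$, the set $\Lambda$ lies in $\{\operatorname{Re}w\ge-\frac1{10}\}$ and does not meet $A$. If $\operatorname{Re}q\ge\frac12$, then $B(q)-\psi(q)\le t^{12}$. If in addition $\operatorname{dist}(q,A)\ge\frac12$, then $q\in\Lambda$.*

*Proof.* The first inclusion follows from (11).

Let $q\in A$ with $\operatorname{Re}q\ge-\frac1{10}$. By (10), $f(w)\to+\infty$ as $w\to q$. Since $\Delta P=2f\,\delta_{x=0}$, the mean of $P-\psi(q)$ on the sphere of radius $r$ about $q$, divided by $r$, tends to $+\infty$. On the other hand $B-P\ge-C|x|$ near $q$, because $B-P$ is harmonic on each side and nonnegative on the plane. So the means of $B$ on small spheres exceed $\psi(q)$. As $B$ is superharmonic, $B(q)>\psi(q)$.

Now let $\operatorname{Re}q\ge\frac12$. Put $\epsilon=t^{12}$ and $\epsilon'=\sup|P(\cdot,\epsilon)-\psi|\le Ct\epsilon\log(1/\epsilon)$. On the ball of radius $\frac14$ about $q$, consider
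$$\bar B=W_0+P(w,|x|+\epsilon)+\epsilon'+C_1t\big(|w-q|^2-2x^2+|x|\big).$$
The last bracket is at least $\frac1{16}$ on the boundary sphere. So $\bar B\ge B$ there by (11), for a large fixed $C_1$. On the plane, $\bar B\ge\psi$ and
$$\partial_x\bar B(\cdot,0^+)\le-\tfrac12+Ct\log(1/\epsilon)+C_1t<0 .$$
Thus $\bar B$ is superharmonic, and $B\le\bar B$ by minimality. This gives $B(q)-\psi(q)\le2\epsilon'\le t^{12}$. If $\operatorname{dist}(q,A)\ge\frac12$, the same argument works with $\epsilon=\epsilon'=0$. ∎

Property 2 follows, with $w_*=p(-\pi/6)$. The lemma also shows that $\Lambda$ is disjoint from the compact set $A\cup\{\operatorname{Re}w\le-\frac12,\ |w|\le3\}$, which contains $\operatorname{supp}\mu$. Both sets have closed graph in the parameter of the path, so their distance is bounded below.

It remains to exclude nonregular points of $\partial\Lambda$ and critical points of $v$.

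### 4.3. A monotonicity criterion

We adapt to conformal vector fields the directional monotonicity argument of [ACS08]. Let $\xi$ be a conformal vector field of $\mathbb R^3$, invariant under $x\mapsto-x$, whose divergence is $3\alpha$. Its vertical component is $\alpha x$. For a constant $\kappa$, put
$$L=\xi+\tfrac12\alpha+\kappa,\qquad L'=\xi+\tfrac32\alpha+\kappa .$$
Then $\Delta L=(L+2\alpha)\Delta$. In particular $L$ preserves harmonic functions, and $\Delta(LP)=2(L'f)\,\delta_{x=0}$ as distributions.

**Lemma 10.** *There is a universal $c_0>0$ with the following property. Let $q\in\Lambda$, with $\frac32\alpha(q)+\kappa\le0$. On the upper half of the ball of radius $r$ about $q$, let $Q$ be a harmonic function vanishing on the plane. Suppose that, for some $\delta>0$,*

*(a) $L'f+\partial_xQ\le-\delta$ on the plane section of the ball;*

*(b) $H:=Q-L(B-P)\ge-c_0\delta r^2/x$ on the upper half-ball.*

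*Then either $q$ is a regular point of $\partial\Lambda$, or $q$ is interior to $\Lambda$ and $\xi v(q)>0$.*

*Proof.* Extend $H$ evenly. Off $\Lambda$, (a) gives $\Delta H\le-2\delta\,\delta_{x=0}$. Near $\Lambda$, the function $H$ is continuous by (S1). It vanishes on $\Lambda$, since $B-P$ and its tangential gradient do. Hence the negative part of $H$ is subharmonic. By (b) and Lemma 4, $H\ge-\delta r/32$ on the ball of radius $r/2$, if $c_0$ is small.

On that ball consider
$$H+\frac\delta2|x|+\frac\delta{8r}\big(|w-q|^2-2x^2\big).$$
This function is superharmonic off $\Lambda$, and nonnegative on $\Lambda$ and on the boundary sphere. It is therefore nonnegative, so $H(q,x)\ge-\delta x/2$ for $0<x<r/2$.

Near $q$ the obstacle is harmonic, so $P=\psi+xf+O(x^3)$ for $x\ge0$. Therefore
$$H=-LW+x\,(L'f+\partial_xQ)+O(x^2),$$
and (a) gives
$$-LW(q,x)\ge\tfrac12\delta x-O(x^2). \tag{12}$$

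If $q$ is interior to $\Lambda$, then $W=-xv+O(x^3)$, and (12) says that $L'v(q)\ge\delta/2$. Since $v\ge0$, we get $\xi v(q)>0$.

Suppose $q\in\partial\Lambda$ is not regular. The horizontal gradient of an even quadratic form vanishes on the vertical axis. So (S1) and (S2) give $LW(q,x)=o(x)$, contradicting (12). ∎

### 4.4. Choice of the vector fields

We show that Lemma 10 applies at every $q\in\Lambda$. Except in the last case we use the translation $\xi_1=\partial/\partial\operatorname{Re}w$ or the rotation $\xi_2=\partial_\theta$ about $w=-1$, with $\alpha=\kappa=0$.

For $\operatorname{Re}w\ge-\frac14$, direct estimation and integration by parts with (10) give
$$|\nabla f|\le \frac{Ct}{\operatorname{dist}(w,A)},\qquad \xi_2f\le Ct+\frac{t^5}{|w-p(-t)|}-t\int_{-\pi/2}^{\theta_1}\frac{\cos\theta\,d\theta}{|w-p(\theta)|}. \tag{13}$$
The term in $t^5$ is absent after the first stage of the path.

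*Case 1: $\operatorname{dist}(q,A)\ge\frac1{20}$.* Take $\xi_1$, $r=\frac1{40}$ and $Q=-2\delta x$. By (6), we can choose $\delta=c\langle q\rangle^{-1/2}$ so that $-\xi_1W_0\ge2\delta x$ on the half-ball. Then $H\ge-\xi_1E$, and (11) gives (b) for small $t$. Condition (a) follows from $|\nabla f|\le Ct\langle q\rangle^{-2}$.

*Case 2: $\operatorname{dist}(q,A)<\frac1{20}$ and $|q-1|\ge\frac14$.* Take $\xi_2$, $r=\frac1{40}$ and $Q=-2\delta x$. On the ball, $\operatorname{Im}w\le-\frac1{10}$. Hence $-\xi_2W_0=-b\operatorname{Im}w\ge2\delta x$ for a fixed $\delta>0$. Now (b) follows from (11), and (a) from (13).

*Case 3: $|q-1|<\frac14$.* Write $E=E'+E''$, where $E''$ is the Poisson integral of the restriction of $E$ to the disc $|w-1|\le\frac12$. On this disc $W_0=0$, so $|E''|\le t^{12}$ by Lemma 9. The harmonic function $E'$ is $O(t)$ and vanishes on the disc. Thus $Y=W_0+E'$ vanishes there too, and on $|w-1|\le\frac13$,
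$$\partial_xY=-\sqrt{\operatorname{Re}w}+O(t)\quad\text{in }C^1 .$$
Take $Q=LY$. Then $H=-LE''=O(t^{12}/x)$, so (b) holds for small $t$ whenever $\delta r^2\ge t^{11}$. Condition (a) becomes
$$L'(f+\partial_xY)\le-\delta. \tag{14}$$
Fix a large constant $N$. There are three subcases.

*(i) $\operatorname{dist}(q,A)\ge Nt$.* Take $\xi_1$ and $r=t$. By (13), $|\nabla f|\le C/(N-1)$ on the ball, while $\xi_1\partial_xY\le-\frac13$. So (14) holds with $\delta=\frac14$.

*(ii) $\operatorname{dist}(q,A)<Nt$, and either $|q-p(-t)|\ge2t^4$ or the first stage is over.* Take $\xi_2$ and $r=t^4$. On the ball $\operatorname{Im}w\le Ct$, so
$$\xi_2\partial_xY=\frac{\operatorname{Im}w}{2\sqrt{\operatorname{Re}w}}+O(t)\le Ct .$$
In (13), the term in $t^5$ is at most $t$, and the integral is at least $c\log(1/t)$. So (14) holds with $\delta=t$.

*(iii) $|q-p(-t)|<2t^4$, during the first stage.* Take $r=t^4$. With $e=2e^{-it}$, let $\xi$ be the conformal extension to $\mathbb R^3$ of the Möbius field
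$$\dot w=\frac{(w+1)^2-e^2}{2e}.$$
Here $\alpha=\operatorname{Re}((w+1)/e)$. The field vanishes at $p(-t)$ and restricts on the circle to $\sin(\theta+t)\partial_\theta$. On the ball, $\xi=O(t^4)$ and $\alpha=1+O(t^4)$.

Let $m_1$ be the restriction of $m$ to $|\theta+t|\le t^2$, and $f_1$ its contribution to $f$. On this interval $m=2t+O(t^2)$, and $|m'|\le2$ except at $\theta=-t$. Under the flow of $\xi$, the logarithmic derivative of $|w-w'|$ is $\frac12(\alpha(w)+\alpha(w'))$. Integrating by parts, we find
$$\xi f_1(w)=t\int\frac{\sin(\theta+t)\,dm_1+\frac12\big(\alpha(p(\theta))-\alpha(w)\big)m_1\,d\theta}{|w-p(\theta)|}.$$
The terms are estimated as follows.

- The upward jump at $\theta=-t$ is killed by the sine.
- Each endpoint of the interval contributes $-t^2(1+o(1))$.
- Since $|\sin(\theta+t)|\le|w-p(\theta)|+3t^4$, the absolutely continuous part of $dm_1$ contributes at most $4t^3+6t^3f_1$.
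- The term involving $\alpha$ is $O(t^4)$.

Hence $\xi f_1\le-t^2+6t^3f_1$. Choose $\kappa=-\frac32-7t^3$, so that $\frac32\alpha+\kappa=-7t^3+O(t^4)$. Then $L'f_1\le-t^2$. The remainder $f-f_1+\partial_xY$ is bounded on the ball, with gradient $O(1/t)$, so its image under $L'$ is $O(t^3)$. Thus (14) holds with $\delta=t^2/2$.

These cases cover $\Lambda$, uniformly along the path. Fixing $t$ small enough completes the proof of Proposition 8. ∎

## 5. Deformations with free boundary

Consider a family of folded Kähler forms $(D,\omega)$ with $\bar D$ compact. Each is equipped with a smooth function $\lambda>0$, which measures the local size of $\omega$. Below, a bounded function is one bounded with all its derivatives, uniformly in the family.

**Definition 11.** The family has *bounded geometry* if each $p\in\bar D$ is the centre of a holomorphic chart onto the unit ball, so that:

1. the transition maps, $\log(\lambda/\lambda(p))$, and the logarithm of the density of $\lambda(p)^{-2}\mathrm{vol}$ are bounded;
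2. on a collar of $\partial D$ of fixed width, $\omega=dd^cy^{3/2}$, the function $y_p=\lambda(p)^{-2/3}y$ is bounded, and $dy_p\wedge d^cy_p\wedge dd^cy_p$ is uniformly positive;
3. outside any collar of fixed width, $\omega/\lambda(p)$ is bounded and uniformly positive;
4. every point is within a fixed distance of $\partial D$.

Widths and distances are measured in the charts.

The doubles $M$ inherit uniform charts, in which $\pm\sqrt{y_p}$ is a coordinate near the fold. Smooth functions on $\bar D$ are the smooth even functions on $M$. We give them the norms
$$\|h\|_k=\sup_p\ \frac{\lambda(p)}{\min\lambda}\,\|h\|_{C^k(\text{chart of }M\text{ at }p)} .$$

We parametrize the nearby folded forms by one such function. Let $u$ be $y^{3/2}$ multiplied by a cutoff supported in the collar and equal to $1$ near $\partial D$. Let $\eta$ be a second such cutoff, with $0\le\eta\le1$, supported in the interior of the region where $u=y^{3/2}$. Choose a bounded vector field $Z$ with the same support, extended slightly beyond $\partial D$, such that $Zy=\lambda^{2/3}\eta$. For small $h$, put
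$$\varphi_h(p)=\exp(-h(p)Z)(p),\qquad D_h=\varphi_h(D),$$
$$u_h\circ\varphi_h=u+\lambda(1-\eta)h,\qquad \omega_h=(\omega-dd^cu)+dd^cu_h .$$
The form $\omega-dd^cu$ has compact support in $D$, and is extended by zero. Then $\omega_h$ is a folded Kähler form on $D_h$. Near the boundary $h$ displaces the fold, and in the interior it changes the potential.

**Theorem 12.** *Consider a family with bounded geometry, whose errors $\mathcal E=\omega^2/\mathrm{vol}-1$ are uniformly bounded in each norm $\|\cdot\|_k$. There are $k_0$ and $\delta_0>0$ such that, for each member with $\|\mathcal E\|_{k_0}<\delta_0$, the equation $\omega_h^2=\mathrm{vol}$ has a smooth solution $h$, unique in a fixed neighbourhood of $0$.*

*These solutions are uniformly bounded in each norm. They tend to $0$ in all norms along any sequence for which the errors do.*

Theorem 2 follows by applying this, with $\lambda=1$, to a sequence converging to $(D,\omega)$.

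Note also that $h$ varies continuously along a continuous path of members, if $u,\eta,Z$ are chosen continuously. Indeed the bounds give compactness, and uniqueness identifies the limit points.

## 6. The fibres of the Hitchin map

We now prove Theorem 1. Write $\Sigma$ as the quotient of the strip by a group $\Gamma$, so that $s=0$ covers a simple closed geodesic. Its stabilizer $\Gamma_0$ is generated by a translation in $\operatorname{Im}z$. For $1\le j\le k$, put
$$w_j=e^{-2\pi ij/k}w-2,\qquad\rho_j=(s^4+|w_j|^2)^{1/4}.$$
The equations $\rho_j=0$ define disjoint embedded circles $O_j\subset\partial D_{\rm st}$. In the coordinates $(z,w_j)$, equation (1) still has the form (3).

Choose obstacles $\psi_1,\dots,\psi_k$, each on the path of Proposition 8 or on its mirror image. Let $K_j,y_j$ be the functions of Section 3. They are invariant under $\Gamma_0$. For small $\varepsilon$, put $R=\varepsilon^{-1/5}$ and
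$$K_j^\varepsilon=\varepsilon^3K_j\Big(\frac z\varepsilon,\frac{w_j}{\varepsilon^2}\Big),\qquad y_j^\varepsilon=\varepsilon^2y_j\Big(\frac z\varepsilon,\frac{w_j}{\varepsilon^2}\Big),\qquad\psi_j^\varepsilon=\varepsilon^3\psi_j\Big(\frac{w_j}{\varepsilon^2}\Big).$$
Then $K_j^\varepsilon$ solves (3). For $|w_j|>3\varepsilon^2$, the function $\psi_j^\varepsilon$ is pluriharmonic and $O(\varepsilon^7|w_j|^{-2})$.

### 6.1. The exterior potential

Choose a smooth function $\varpi(s)$, equal to $s^2$ near $0$ and to $\sec s$ near $\pm\pi/2$, with $0<\varpi\le2(\sec s-1)$ for $s\ne0$. Put $\chi_j=\chi_0(|w_j|/\varpi(s))$. Near $O_j$ this is the cutoff of Lemma 7. Outside $D_{\rm st}$ we have $|w_j|\ge\varpi$. So, away from $\rho_j=0$, we have $\chi_j=1$ near the complement of $D_{\rm st}$.

Form the Poincaré series
$$\Phi=\sum_{j=1}^k\ \sum_{\gamma\in\Gamma_0\backslash\Gamma}\gamma^*(\chi_j\psi_j^\varepsilon).$$
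Outside a fixed neighbourhood of $\rho_j=0$, we have $|w_j|\ge c\sec s$ on the support of $\chi_j$. There $\chi_j\psi_j^\varepsilon=O(\varepsilon^7\cos^2s)$, with all derivatives measured in the hyperbolic geometry. Now $\sec s$ is the hyperbolic cosine of the distance to $s=0$, and a ball of radius $n$ meets $O(e^n)$ lifts of the geodesic. So the series converges. It has the following properties.

- Near $O_j$, we have $\Phi=\chi_j\psi_j^\varepsilon+\Phi_j$ with $\Phi_j$ pluriharmonic.
- Away from the circles, $\Phi=O(\varepsilon^7)$ with all derivatives, and $\Phi$ is pluriharmonic near the complement of $D_{\rm st}$.
- At infinity, $\Phi=O(|w|^{-2})$.

### 6.2. The approximate solution

Let $\vartheta$ be a fixed cutoff function of $\rho_j/(R\varepsilon)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$U=\begin{cases}K_j^\varepsilon+\Phi_j,&\rho_j\le R\varepsilon,\\[2pt]
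\big(\vartheta y_j^\varepsilon+(1-\vartheta)y_{\rm st}\big)_+^{3/2}+\Phi,&R\varepsilon\le\rho_j\le2R\varepsilon,\\[2pt]
u_{\rm st}+\Phi,&\text{elsewhere.}\end{cases}$$
The formulas match by the definition of $y_j$. In the middle region, both defining functions are close to $y_0$ after rescaling, by (5) and (9). So for small $\varepsilon$, the function $U$ is a potential of a folded Kähler form $(D,\omega)$.

Take $\lambda=(\rho_j^4+\varepsilon^4)^{3/4}$ near $O_j$, and $\lambda$ comparable to $1$ elsewhere. Thus $\min\lambda=\varepsilon^3$. Near $O_j$, use affine charts of size comparable to $\lambda^{1/3}$ in $z$ and to $\lambda^{2/3}$ in $w_j$. Elsewhere use fixed charts.

By Proposition 6, Lemma 7 and (5), these forms have bounded geometry as $\varepsilon$ and the $\psi_j$ vary. In the same charts, $\partial D$ is uniformly transverse to the fibres of $T^*\Sigma$.

We estimate the error $\mathcal E$ in the charts, with all derivatives.

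- For $\rho_j\le R\varepsilon$ it vanishes.
- For $R\varepsilon\le\rho_j\le2R\varepsilon$, formulas (4), (5) and (9) give $\mathcal E=O(R^{-13/4}+R^2\varepsilon^2)$. The contribution of $\Phi$ is only $O(R^{-7})$. The weight $\lambda/\min\lambda$ is $O(R^3)$.
- Elsewhere the error comes from $dd^c\Phi$, which vanishes on a collar. Hence $\lambda\mathcal E=O(\varepsilon^7\lambda^{-4/3})=O(\varepsilon^3R^{-4})$.

Altogether, for every $l$,
$$\|\mathcal E\|_l\le C_l\big(R^{-1/4}+R^5\varepsilon^2\big)\le 2C_l\,\varepsilon^{1/20}. \tag{15}$$

When all the $\psi_j$ vanish, $U=(\vartheta y_0+(1-\vartheta)y_{\rm st})_+^{3/2}$ on $\rho_j\le2R\varepsilon$. We add to the family the forms obtained by replacing $\vartheta$ with $\tau\vartheta$ in this expression, for $0\le\tau\le1$. They also satisfy (15), by (5). For $\tau=0$ we get the standard solution.

### 6.3. End of the proof of Theorem 1

For small $\varepsilon$, Theorem 12 corrects every member of the family into a folded solution $(D_h,\omega_h)$. By (15), $h\to0$ in all norms as $\varepsilon\to0$, uniformly in the other parameters.

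The boundary $\partial D_h$ is still transverse to the fibres, so $\bar D_h\to\Sigma$ is a fibre bundle. Its fibre over a point far from the geodesic is a small deformation of a round disc. Hence $D_h$ is a disc bundle.

Move the $\psi_j$ to zero along their paths, and then move $\tau$ to zero. This gives a continuous path of folded solutions on disc bundles. It ends at the standard solution, for which $h=0$. So all our solutions belong to $\mathcal H$.

Now take each $\psi_j$ to be $\psi_+$ or $\psi_-$. This gives $2^k$ solutions. Each has the potential $U+u_h-u$, where $u_h$ and $u$ are extended by zero, and this potential equals $\Phi$ near infinity. There every $\gamma^*\chi_j$ equals $1$ and every $|\gamma^*w_j|$ exceeds $3\varepsilon^2$. By property 1 of Proposition 8, $\Phi$ does not depend on the signs in this region. The $2^k$ solutions therefore have the same $p_n$ for all $n$, with $p_0=4\pi$ and $p_1=0$.

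Finally, after rescaling near $O_j$, the domain $D_h$ converges to the model domain of $\psi_j$. By property 2, the point $(0,w_*)$ lies in the model domain of $\psi_+$, and outside the closure of that of $\psi_-$. So for small $\varepsilon$, the point $z=0$, $w_j=\varepsilon^2w_*$ belongs to $D_h$ exactly when $\psi_j=\psi_+$. The $2^k$ domains are thus distinct. By construction, their boundaries converge to $\partial D_{\rm st}$ in Hausdorff distance. ∎

## 7. Analysis

We prove Theorem 12. As Biquard observed [Biq15], parametrizing the displacement of the boundary loses derivatives. We therefore use the Nash–Moser theorem, in the following form [Ham82, Theorems II.3.1.1 and III.1.1.1]:

> A smooth tame map between open sets of tame Fréchet spaces is locally invertible, with smooth tame inverse, if its derivative is invertible at every point and the inverses form a continuous tame family.

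Here "tame" means that the norm of order $k$ of the value is bounded by $C_k(1+\text{the norm of order }k+r\text{ of the arguments})$, with $r$ fixed.

To obtain uniform constants, we work on the disjoint union of all the doubles $M$. Let $\mathcal F$ be the space of even functions on this union for which all the norms $\|\cdot\|_k$ are finite. Multiplication by $\lambda/\min\lambda$ removes the weight. A uniform partition of unity then exhibits $\mathcal F$ as a tame direct summand of the space of bounded families of smooth functions on a torus. So $\mathcal F$ is tame.

Put
$$\mathcal P(h)=\varphi_h^*\big(\omega_h^2/\mathrm{vol}\big).$$
By (4), this is a uniformly smooth function of the 2-jet of $h$ on $\bar D$. Differentiation in $y$ is tame on even functions of $\sqrt y$, with a loss of two derivatives. Since the weight is at least $1$, the usual estimates for nonlinear differential operators show that $h\mapsto\mathcal P(h)-\mathcal P(0)$ is a smooth tame map from a neighbourhood of $0$ in $\mathcal F$ to $\mathcal F$.

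### 7.1. The linearized operator

Differentiating the definition of $u_h$ gives $\dot u\circ\varphi_h=n_h\dot h$, where
$$n_h=\lambda(1-\eta)+\frac{Z\big(u+\lambda(1-\eta)h\big)}{1-Zh}.$$
The function $\nu=n_0/\lambda$ is positive on $D$, and equals $\frac32\lambda^{-1/3}\sqrt y$ near the boundary. Its odd extension is a uniform defining function of the fold in $M$. The ratio $n_h/n_0$ is smooth, even and close to $1$. Multiplication by $\nu$ is a tame isomorphism from even functions to odd functions.

We have
$$D\mathcal P(h)\dot h=\varphi_h^*\frac{2\,dd^c\dot u\wedge\omega_h}{\mathrm{vol}}-\frac{Z\mathcal P(h)}{1-Zh}\,\dot h .$$
Pull everything back by $\varphi_h$, including the complex structure. This leaves $y$ unchanged near the boundary. In terms of the odd function $f=n_h\dot h/\min\lambda$, the equation $D\mathcal P(h)\dot h=g$ becomes
$$\mathcal A_hf:=\nu\lambda\,\frac{2\,dd^cf\wedge\omega_h}{\mathrm{vol}}+c_hf=\nu\,\frac{\lambda}{\min\lambda}\,g,\qquad c_h=-\frac{n_0}{n_h}\,\frac{Z\mathcal P(h)}{1-Zh}.$$
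So we must invert $\mathcal A_h$ on odd functions, in *unweighted* norms. The coefficient $c_h$ is small when $h$ and $\mathcal E$ are small.

**Lemma 13.** *The operator $\mathcal A_h$ is symmetric for the smooth volume form $\mathrm{vol}/(\nu\lambda)$ on $M$. In each chart,*
$$\mathcal A_h=-\sum_{j=1}^4X_j^*X_j+c_h .$$
*The smooth vector fields $X_j$ depend tamely on $h$. Together with their first brackets, they span the tangent space uniformly.*

*Proof.* On $D$, the quadratic form of $c_h-\mathcal A_h$ is $2\int df\wedge d^cf\wedge\omega_h$. Away from the fold it is uniformly elliptic.

Near the fold, normalize $\lambda(p)=1$. Choose $(1,0)$ vector fields $Z_1,Z_2$ on $\bar D$, orthogonal for $i\partial\bar\partial y$, with $Z_1\neq0$, $Z_1y=0$ and $Z_2y=1$. They are orthogonal for $\omega_h$. Their squared lengths are $y^{1/2}$ and $y^{-1/2}$, up to smooth positive factors.

On $M$, the form $\mathrm{vol}$ is $\sqrt y$ times a smooth volume form. With respect to the latter, the integrand is therefore
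$$c_1|Z_1f|^2+c_2|\sqrt y\,Z_2f|^2,$$
with $c_1,c_2$ smooth and positive. Both $Z_1$ and $\sqrt y\,Z_2$ lift smoothly to $M$. The real part of the second is transverse to the fold. The real and imaginary parts of the first span the contact distribution, and their bracket supplies the remaining direction. ∎

This is the operator of [Biq15, §9], taken at a form which need not solve (1). Oddness plays the role of the Dirichlet condition.

### 7.2. Uniform estimates

Let $|f|_k$ be the supremum, over the charts of $M$, of the $H^k$ norm of $f$ on a fixed smaller ball.

**Lemma 14.** *There is an integer $r$ such that, if $h$ and $\mathcal E$ are small in a fixed norm, every smooth odd function $f$ satisfies*
$$|f|_k\le C_k\big(|\mathcal A_hf|_k+(1+\|h\|_{k+r})\,|\mathcal A_hf|_4\big)\qquad(k\ge4).$$
*The constants are uniform in the family.*

*Proof.* We first use the commutator method of Kohn and Nirenberg [KN65]. By Lemma 13, functions supported in a chart satisfy the subelliptic estimate
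$$\|g\|_{H^{\epsilon}}\le C\Big(\sum_j\|X_jg\|_{L^2}+\|g\|_{L^2}\Big)$$
for a fixed $\epsilon>0$. Its constant depends on the spanning constant and on finitely many derivatives of the $X_j$ [Hör67, Koh73].

Apply it to $g=Tf$, where $T$ is a cutoff times a derivative of order at most $k$. For each field $X=X_j$, write
$$\|XTf\|^2=\langle[X,T]f,XTf\rangle+\langle TX^*Xf,Tf\rangle+\langle[X^*,T]f,X^*Tf\rangle+\langle[[X^*,T],X]f,Tf\rangle .$$
All the commutators have order at most $k$, and $X^*+X$ has order zero. Sum over $j$, absorb the terms $\|X_jTf\|$, and estimate products by interpolation. This gives
$$|f|_{k+\epsilon}\le C_k\big(|\mathcal A_hf|_k+|f|_k+(1+\|h\|_{k+r})|f|_0\big).$$
Interpolating $|f|_k$ between $|f|_{k+\epsilon}$ and $|f|_0$, we obtain
$$|f|_k\le C_k\big(|\mathcal A_hf|_k+(1+\|h\|_{k+r})|f|_0\big). \tag{16}$$

It remains to prove $\sup|f|\le C|\mathcal A_hf|_4$. Normalize $f$ so that $\sup|f|=f(p)=1$ with $p\in D$, and suppose $|\mathcal A_hf|_4\le1$. By (16) and the Sobolev embedding, $f$ is uniformly Lipschitz on $M$. It vanishes on the fold, so $|f|\le\frac12$ on a collar of fixed width.

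Outside a narrower collar, the nonnegative function $1-f$ satisfies a uniformly elliptic equation whose right-hand side is $O(|\mathcal A_hf|_4+\sup|c_h|)$. By condition 4 of Definition 11, a chain of boundedly many interior balls joins $p$ to the first collar. Harnack's inequality along this chain gives
$$\tfrac12\le C\big(|\mathcal A_hf|_4+\sup|c_h|\big).$$
When $c_h$ is small, this bounds $|\mathcal A_hf|_4$ from below, as required. ∎

### 7.3. Proof of Theorem 12

Discard the members whose error is not small enough for Lemma 14. On each remaining compact manifold $M$, the subelliptic estimate shows that $\mathcal A_h$ defines a self-adjoint operator with compact resolvent on odd functions. It is hypoelliptic, and injective by Lemma 14. It is therefore bijective on smooth odd functions.

Lemma 14 now shows that $D\mathcal P(h)$ is invertible on $\mathcal F$, with tame estimates for the inverse. Continuity of the inverse in $h$ follows from these estimates and the resolvent identity.

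By the Nash–Moser theorem, $h\mapsto\mathcal P(h)-\mathcal P(0)$ is a diffeomorphism between neighbourhoods of $0$ in $\mathcal F$. Its image contains a ball $\|g\|_{k_0}\le\delta_0$. Apply its inverse to the element equal to $-\mathcal E$ on the members with $\|\mathcal E\|_{k_0}<\delta_0$, and to $0$ on the others. This gives the solutions of $\mathcal P(h)=1$, with uniform bounds.

The map acts separately on each member. Its injectivity therefore gives the uniqueness statement, and the continuity of its inverse at $0$ gives the last assertion. ∎
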